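\documentclass{article}
\usepackage{fullpage}
\usepackage[super,sort&compress]{natbib}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The price of range separation: a sharp limit on truncating Coulomb's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how much information must be lost when the Coulomb
interaction in an electrolyte is replaced by a pair potential of range $R$.
Among stable potentials bounded by a multiple of the Coulomb interaction,
the least relative entropy per unit volume is asymptotically $1/(3\pi R^3)$,
independent of temperature and concentration. Only one cutoff shape reaches
this limit, namely $1/r-4/(3R)+r^3/(3R^4)$. Its screening cloud is the
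Percus--Yevick direct correlation function at packing fraction $-1/2$.
The result is proved for symmetric soft ions at every temperature and activity,
and for the restricted primitive model in an explicit dilute regime.
No closure or decay of correlations is assumed. For the optimal cutoff, the
loss falls on the long waves of the charge density. Once these are given,
the error in the atomic structure is smaller than any power of $1/R$.
\end{abstract}

In 1921, Ewald divided the Coulomb energy into one sum over neighbors and
another over waves.\cite{ewald} Three decades later, Bohm and Pines made the
same division into a physical theory of screened particles and collective
modes.\cite{bohm} Simulators have long been tempted to keep the first half and
discard the second. The reaction field of Barker and Watts came in
1973,\cite{barker} the neutralized sum of Wolf and co-workers in
1999,\cite{wolf} and its shifted-force version in 2006.\cite{fennell}
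Weeks and co-workers used a Gaussian truncation as the starting point of local
molecular field theory.\cite{chen} In each case an ion is surrounded by a cloud
of opposite charge, and the schemes differ over the shape of that cloud.

The argument over shapes has continued to the present. Cutoffs have been fitted
to simulated forces,\cite{izvekov} built to cancel multipole
moments,\cite{stenqvist} and designed for smoothness.\cite{muser} In 2026, Tan,
Witt and Kozinsky chose their parameters by balancing the two neglected tails
of a lattice sum.\cite{tan} Closest to our subject, Rodgers and Weeks found
corrections of order $\sigma^{-3}$ to the energy and pressure for a Gaussian
cloud of width $\sigma$.\cite{rodgers} They took the Stillinger--Lovett moment
conditions\cite{sl} as input and truncated an expansion in the wavevector.
These works construct or assess particular families of potentials. They do not
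say how well \emph{any} potential of a given range could reproduce the
equilibrium ensemble.

Rogers placed this debate within a longer history of local structures and field
theories.\cite{rogers} He proposed to join the two by Bayes' theorem, treating
atomic coordinates and long-range densities as two pieces of information about
one system. That proposal is qualitative, but it suggests a score. The average
logarithm of the Bayes factor between the true ensemble and a model is their
relative entropy, which Shell introduced as an objective for coarse
graining.\cite{shell}

This article finds the best possible score and the potential that earns it.
The unavoidable loss is $4/9$ of a nat for each cutoff sphere of volume
$4\pi R^3/3$. We know of no earlier derivation of this limit or of the optimal
cutoff. The proof has a short-range half and a long-range half, which are paired
in Table~\ref{t:dual}. Its ingredients come from several older theories, and we
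credit each as it appears.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
Short range & Long range\\
\hline\hline
potential vanishes for $r>R$ & correlations are reproduced for $r<R$\\
screening cloud, $c$ & Ornstein--Zernike partner, $h$\\
inserting ions bounds $S(k)$ from below & a Gaussian field bounds $S(k)$ from above\\
one cutoff reaches $1/(3\pi R^3)$ & no cutoff does better\\
atoms given waves: negligible loss & waves alone: the leading loss\\
\hline
\end{tabular}
\caption{Paired ideas in the solution of the truncation problem.}\label{t:dual}
\end{table}

\section*{Short-Range Models of an Electrolyte}

Consider ions with charges $q_i=\pm1$ in three dimensions. Energies are measured
in units of $k_BT$, so temperature enters through the Bjerrum length $\ell_B$.
Each charge is spread over a ball of unit diameter with a bounded, radial
probability density. Let $\gamma$ be the convolution of that density with
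itself. Then $\gamma$ is supported in $|x|\le1$, and its Fourier transform obeys
$0\le\hat\gamma\le1$. The pair interaction is
\begin{equation}
v=\ell_B\,\gamma*|x|^{-1},\qquad \hat v(k)=4\pi\ell_B\hat\gamma(k)/k^2,
\end{equation}
which equals $\ell_B/r$ for $r=|x|\ge1$. The ions also have hard cores of
diameter $d\ge0$. The choice $d=0$ gives a soft electrolyte, and $d\ge1$ gives
the restricted primitive model.

We work in a periodic cube of side $L$ and volume $V$. There, $v$ means the
Ewald potential with coefficients $\hat v(k)$ for $k\ne0$. We set
$\hat v(0)=L^2$, which penalizes net charge. The usual bound on the periodic
Green's function gives $|v(x)|\le C/(1+|x|)$, uniformly in $L$. The symbol
$\int_k$ stands for $V^{-1}\sum_k$ in the cube, and for $\int d^3k/(2\pi)^3$ in
infinite space. The symbol $\int_\K$ restricts it to a set $\K$.

A \emph{kernel} is a real, even, continuous, periodic function $w$ with
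$\hat w\ge0$. Write $\rho=\sum_iq_i\delta_{x_i}$ for the charge density and
\begin{equation}
H_w=\frac12\sum_{i,j}q_iq_jw(x_i-x_j)=\frac12\int_k\hat w(k)|\hat\rho(k)|^2
\end{equation}
for the energy, including self terms. The grand canonical ensemble $P_{w,z}$
gives weight $z^Ne^{-H_w}$ to each configuration of $N$ non-overlapping ions.
Its partition function is $\Xi$, and its charge structure factor is
$S(k)=\avg{|\hat\rho(k)|^2}/V$. We call an activity $z>0$ \emph{admissible} if
\begin{equation}
2z\cdot\tfrac{4\pi}{3}d^3\le 1/e. \label{e:adm}
\end{equation}
For soft ions this is no restriction. The true ensemble is $P=P_{v,z}$, with $z$
admissible.

Now fix a constant $M$, as large as we like. A \emph{model of range $R$} is a
continuous, even, positive definite function $u$ on $\mathbb R^3$, together with
an admissible activity $z'$, such that
\begin{equation}
u(x)=0\ \text{ for }|x|\ge R,\qquad |u(x)|\le\frac{M}{1+|x|},\qquad
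\frac1M\le z'\le M. \label{e:class}
\end{equation}
The potential need not be radial, and it may depend on $R$, $\ell_B$ and $z$ in
any way. For soft ions, positive definiteness is just stability. Without it,
piling up charges in a mode with $\hat u<0$ gives an energy of order $-N^2$ and
an infinite partition function. The score of a model is
\begin{equation}
\D(u,z')=\lim_{L\to\infty}\frac1V\Big\langle\log\frac{dP}{dP_{u,z'}}\Big\rangle_P .
\end{equation}
All our bounds hold for every limit point, so neither the existence of this limit
nor the uniqueness of the phase is assumed.

The best cloud and the potential it screens will turn out to be
\begin{equation}
c(x)=\frac{|x|}{\pi}\quad(|x|\le1),\qquad
u_*(r)=\ell_B\Big(\frac1r-\frac{4}{3R}+\frac{r^3}{3R^4}\Big)\quad(r\le R),
\label{e:best}
\end{equation}
both extended by zero. The cloud has unit charge and its potential inside the
ball is $(4-r^3)/3$. Thus $u_*$ is the potential of a point charge neutralized
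by $c$ scaled to radius $R$. Both $u_*$ and its force vanish at the cutoff.

\begin{theorem}
Fix $\ell_B>0$, $\gamma$, $d\ge0$, an admissible $z$, and any sufficiently large
$M$. There is a constant $C$ such that the following hold for $R\ge C$.
\begin{enumerate}
\item[(a)] Every model of range $R$ has
$\displaystyle \D(u,z')\ge\frac{1-CR^{-1/11}}{3\pi R^3}$.
\item[(b)] There is an explicit model $(u_R,z)$ of range $R$, with
$|u_R-u_*|\le CR^{-12/11}$ for $r\ge1$, that has
$\displaystyle \D(u_R,z)\le\frac{1+CR^{-1/11}}{3\pi R^3}$.
\item[(c)] If a sequence of models with $R\to\infty$ has $R^3\D\to1/(3\pi)$, then
$\hat u(p/R)/\hat v(p/R)\to1-\hat c(p)$ in $L^1$ on every bounded set of $p$.
\end{enumerate}
\end{theorem}

By (c), any other fixed cutoff shape in the class pays a strictly larger
constant. This includes the conducting reaction field and the shifted force.
Below, $C$ denotes constants that do not depend on $L$, $R$ or the model.

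\section*{Long-Range Fluctuations}

Stillinger and Lovett argued in 1968 that a conductor has
$S(k)\sim1/\hat v(k)$ at small $k$.\cite{sl} To compare models, we need a
quantitative statement of this kind that holds uniformly over kernels. Let
$\bar w(x)=\max_{|y-x|\le2d}|w(y)|$. Call $(w,z)$ \emph{bounded} if $z$ is
admissible and $z$, $1/z$, $\sup|w|$ and $\int\bar w^4dx$ are all at most a fixed
constant. The true electrolyte is bounded, and so are all the models in
Eq.~\ref{e:class}.

\begin{lemma}\label{l:S}
For any kernel and admissible activity, $S(k)\le1/\hat w(k)$. If $(w,z)$ is
bounded, there is also a function $f$ with $\int f^2dx\le C$ such that, wherever
$\hat w(k)>0$,
\begin{equation}
0\le\frac1{\hat w(k)}-S(k)\le\frac{\Delta(k)}{\hat w(k)^2},\qquad
\Delta(k)=C+|\hat f(k)|. \label{e:S}
\end{equation}
\end{lemma}

\subsection*{The field picture}

The upper bound on $S$ is the standard Gaussian bound of sine-Gordon
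theory.\cite{frohlich,kennedy,brydges} Let $\phi$ be a centered Gaussian field
with covariance $w$. Averaging $e^{i\sum q_j\phi(x_j)}$ over $\phi$ gives
$e^{-H_w}$. Summing over the signs of the ions then gives
$\Xi=\mathbb E_\phi Z[2z\cos\phi]$. Here $Z[\zeta]$ is the partition function of
uncharged hard spheres with activity $\zeta(x)$.

For $d=0$, $Z[\zeta]=\exp\int\zeta$ is positive. For $d>0$ we use the classical
convergence theorem for the Mayer series.\cite{penrose,ueltschi} If
$\sup|\zeta|\cdot4\pi d^3/3\le1/e$, then $Z[\zeta]$ is the exponential of an
absolutely convergent series, which is real when $\zeta$ is real. Thus
Eq.~\ref{e:adm} makes $Z[2z\cos\phi]/\Xi$ a probability density for $\phi$.

Let $\nu$ be a signed measure made of finitely many point charges, or one with a
smooth density. Put $(\nu,w\nu)=\iint w(x-y)\,d\nu(x)d\nu(y)$. Completing the
square in the energy gives
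\begin{equation}
\Big\langle e^{\int(w*\nu)\,d\rho}\Big\rangle
=e^{(\nu,w\nu)/2}\,
\frac{\mathbb E_\phi\big[Z[2z\cos\phi]\,e^{-i\int\phi\,d\nu}\big]}{\Xi}
\le e^{(\nu,w\nu)/2}. \label{e:dom}
\end{equation}
Expand this to second order in $\nu$, and add the results for the densities
$\cos(k\cdot x)$ and $\sin(k\cdot x)$. The outcome is
$\hat w^2\avg{|\hat\rho|^2}\le\hat wV$, or $S\le1/\hat w$.

\subsection*{The particle picture}

The lower bound is a Cauchy--Schwarz argument in the manner of
Mermin.\cite{mermin} Its test function uses reciprocal insertion weights, as
introduced by Stoyan and Grabarnik.\cite{stoyan} Dereudre and Flimmel used
insertion identities to bound variances for short-range forces.\cite{dereudre}
We combine insertion with the clearing of a cavity.

Let $B_x$ be the open ball of radius $d$ about $x$. It holds at most 27 ions.
For a configuration $\omega$, let $\omega_x$ be what remains when $B_x$ is
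emptied. If $\eta$ has no ions in $B_x$, define
\[
\psi_\eta(x)=\sum_{j\in\eta}q_jw(x-x_j),\qquad
\kappa(x,q|\eta)=ze^{-w(0)/2-q\psi_\eta(x)} .
\]
The factor $\kappa$ is the weight for adding the ion $(x,q)$. Let $Z_x(\eta)$ be
the total weight of all ways of filling $B_x$, given $\eta$. (For $d=0$ we have
$\omega_x=\omega$ and $Z_x=1$.) Give ion $i$ the weight
\[
Y_i=Z_{x_i}(\omega\setminus i)\big/\kappa(x_i,q_i|\omega\setminus i).
\]
The denominator cancels the Gibbs factor of ion $i$, and the numerator converts
the weight of the remaining ions into the law of $\omega_x$. Hence, for any
integrable test function $J$,
\begin{equation}
\Big\langle\sum_iY_i\,J(x_i,q_i,\omega\setminus i)\Big\rangle
=\sum_{q=\pm1}\int dx\,\avg{J(x,q,\omega_x)}. \label{e:ins}
\end{equation}
Set $W=\sum_iq_ie^{-ik\cdot x_i}Y_i$. Eq.~\ref{e:ins} gives
\begin{equation}
\avg{\overline W\hat\rho(k)}
=\sum_q\int dx\,qe^{ik\cdot x}
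\big\langle\hat\rho(k;\omega_x)+qe^{-ik\cdot x}\big\rangle=2V, \label{e:cov}
\end{equation}
since the first term cancels in the sum over $q$. It remains to bound
$\avg{|W|^2}$, which is a sum over pairs $i,j$.

First take the pairs with $|x_i-x_j|\le3d$, including $i=j$. Each ion belongs to
a bounded number of these. By $2Y_iY_j\le Y_i^2+Y_j^2$ and Eq.~\ref{e:ins}, they
contribute at most
\[
C\Big\langle\sum_iY_i^2\Big\rangle
=C\sum_q\int dx\,\Big\langle\frac{Z_x(\omega_x)}{\kappa(x,q|\omega_x)}\Big\rangle .
\]
In $Z_x$ we may drop the non-negative energy of the filling itself. Replacing
$\psi_{\omega_x}$ by $\psi_\omega$ changes the potential by at most $27\sup|w|$.
The last average is therefore bounded by integrals, with bounded total weight, of
the left side of Eq.~\ref{e:dom}, in which $\nu$ consists of at most 28 unit
charges. So these pairs contribute at most $CV$.

Next take a pair $(x,q)$, $(y,q')$ with $|x-y|>3d$. Ions in $B_x$ cannot overlap
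ions in $B_y$. Let $\eta$ be $\omega$ with both balls emptied, and let
$Z_{xy}(\eta)$ be the total weight for filling both. The Gibbs factor of the pair
contains $e^{-qq'w(x-y)}$ once, while each of the two $Y$'s contains its inverse.
The reasoning behind Eq.~\ref{e:ins} shows that the distant pairs contribute
\[
\iint_{|x-y|>3d}dx\,dy\,e^{-ik\cdot(x-y)}\sum_{q,q'}qq'\avg{T},\qquad
T=e^{qq'w(x-y)}\,\frac{Z_x(\eta+(y,q'))\,Z_y(\eta+(x,q))}{Z_{xy}(\eta)} .
\]
Let $[\,\cdot\,]$ denote the average over independent fillings $\xi$ of $B_x$ and
$\xi'$ of $B_y$, each drawn with its Gibbs weight given $\eta$. If $U$ is the
interaction energy between $\xi$ and $\xi'$, then
\begin{align*}
T&=e^{qq'w(x-y)}\,
\frac{[e^{-q'\psi_\xi(y)}]\,[e^{-q\psi_{\xi'}(x)}]}{[e^{-U}]}\\
&=1+qq'w(x-y)-q'[\psi_\xi(y)]-q[\psi_{\xi'}(x)]+[U]+O\big(\bar w(x-y)^2\big).
\end{align*}
The expansion is uniform in $\eta$, because every exponent is at most
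$27^2\bar w(x-y)$ in size. Multiplying by $qq'$ and summing over signs removes
all the explicit terms except the second. Thus
$\sum qq'\avg T=4(w+f)(x-y)$, with $|f|\le C\bar w^2$. Set $f=-w$ for $|x|\le3d$.
Then $\int f^2dx\le C$, and the two kinds of pairs together give
\[
\avg{|W|^2}\le4V\big(\hat w(k)+C+|\hat f(k)|\big).
\]
Eq.~\ref{e:cov} and the Cauchy--Schwarz inequality now give
$S\ge1/(\hat w+\Delta)\ge1/\hat w-\Delta/\hat w^2$. This proves
Lemma~\ref{l:S}.\qed

\subsection*{Perturbation theory}

At fixed $L$ and $z'$, let $F(w)$ be the relative entropy of $P$ with respect to
$P_{w,z'}$, divided by $V$. It is non-negative. Up to a constant it equals
$(\log\Xi(w,z')+\avg{H_w}_P)/V$, so it is convex in $w$. Along a straight line of
kernels $w_t=w_0+t\delta$,
\begin{equation}
\frac{d}{dt}F(w_t)=\frac12\int_k\hat\delta\,(S_P-S_t), \label{e:dF}
\end{equation}
where $S_P$ and $S_t$ belong to $P$ and $P_{w_t,z'}$.

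Following Bohm and Pines, we single out the long waves,
\[
\K=\{|k|\le k_c\},\qquad k_c=R^{-9/10},
\]
and take $R$ large and $L>2R$. Given $w$, let $w^\circ$ be the kernel whose
coefficients are $\hat v$ on $\K$ and $\hat w$ elsewhere. It is the model with its
long waves repaired. The next lemma says that the random phase approximation
gives the gain from this repair, up to an error much smaller than $R^{-3}$. Put
\[
\Phi(y)=y-1-\log y\ge0 .
\]

\begin{lemma}\label{l:rpa}
Suppose that $(w,z')$ is bounded, that $\hat w\ge1/(Ck_c^2)$ on $\K$, and that
$\int_\K\hat w^2\le CR$. Then, uniformly in $L$,
\begin{equation}
F(w)-F(w^\circ)=\frac12\int_\K\Phi(\hat w/\hat v)+O(R^{-31/10}). \label{e:rpa}
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be any function with $\hat g$ supported in $\K$. Sobolev's inequality on
balls of fixed radius, followed by the Hausdorff--Young inequality, gives
\begin{equation}
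\sup|g|+\|\bar g\|_4\le C(\|g\|_4+\|\nabla g\|_4)
\le C\Big(\int_\K|\hat g|^{4/3}\Big)^{3/4}. \label{e:band}
\end{equation}
The right side is bounded when $\hat g=\hat v$ on $\K$, since $k^{-8/3}$ is locally
integrable. It is also bounded whenever $\int_\K|\hat g|^2\le CR$, since
H\"older's inequality then makes it at most $Ck_c^{3/4}R^{1/2}\le C$. So all the
kernels $w_t=(1-t)w^\circ+tw$, $0\le t\le1$, are bounded.

Integrate Eq.~\ref{e:dF} along this line, replacing $S_P$ by $1/\hat v$ and $S_t$
by $1/\hat w_t$. The integral over $t$ gives $\Phi(\hat w/\hat v)$. By
Lemma~\ref{l:S}, the error is at most
\[
\int_0^1dt\int_\K(\hat w+\hat v)
\Big(\frac{\Delta_P}{\hat v^2}+\frac{\Delta_t}{\hat w_t^2}\Big).
\]
On $\K$, both $\hat v$ and $\hat w_t$ are at least $1/(Ck_c^2)$, and
$\hat w_t\ge(1-t)\hat v$. The coefficients of $\Delta_P$ and $\Delta_t$ are
therefore both at most
\[
Ck_c^4\,\hat w+C(1-t)^{-1/2}k_c^3\,\hat v^{1/2}.
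\]
Parseval's identity gives $\int_\K\Delta^2\le C$, and $\int_\K\hat v\le Ck_c$. By
Cauchy--Schwarz, the error is at most
$C(k_c^4R^{1/2}+k_c^{7/2})\le CR^{-31/10}$.
\end{proof}

\section*{Integral Equations}

Lemma~\ref{l:rpa} suggests minimizing $\int_k\Phi(\hat u/\hat v)$ over potentials
that vanish outside a ball. At a minimum, the correlations should be correct
inside that ball. This duality is familiar from Dempster's covariance
selection\cite{dempster} and from the optimized random phase approximation of
Andersen and Chandler.\cite{andersen} For a cloud $c$, define its
Ornstein--Zernike partner $h$ by
\begin{equation}
\hat h=\frac{\hat c}{1-\hat c}.
\end{equation}
The relative error in the structure factor is $\hat h$, so the error itself is
proportional to $k^2\hat h$. We therefore want $c=0$ outside the ball and $h$
constant inside it.

Those are the Percus--Yevick conditions for hard spheres, solved by Wertheim and
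Thiele in 1963.\cite{wertheim,thiele} Neutrality, $\hat c(0)=1$, asks for infinite
compressibility. In their solution this occurs at the unphysical packing fraction
$-1/2$, where the density times the direct correlation function is $r/\pi$. The
formula for $h$ below is thus a special case of their result. We verify it by
Baxter's factorization,\cite{baxter} which also gives the constant that we need.

\begin{lemma}\label{l:py}
The cloud $c$ of Eq.~\ref{e:best} has $|\hat c|\le1$, and $1-\hat c(k)$ is bounded
above and below by positive multiples of $\min(1,k^2)$. Moreover, $h=3/\pi$ in
the open unit ball, and
\begin{equation}
\frac12\int_k\Phi(1-\hat c)=\frac1{3\pi},\qquad
\int_k\Phi(1+\hat h)=\frac3\pi-\frac2{3\pi}. \label{e:const}
\end{equation}
\end{lemma}

\begin{proof}
The first claims hold because $c$ is a radial probability density with compact
support. Its transform is
\[
\hat c(k)=-\frac{4\cos k}{k^2}+\frac{8\sin k}{k^3}-\frac{8(1-\cos k)}{k^4}.
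\]
Treat $k$ as a complex variable and define
\[
\alpha(k)=\int_0^12(1-r)e^{ikr}dr=\frac{2i}k+\frac{2(1-e^{ik})}{k^2},\qquad
E(k)=k^2(1-\alpha)=k^2-2ik-2+2e^{ik}.
\]
Since $2(1-r)$ is a probability density, $|\alpha|<1$ in the closed upper
half-plane except at $k=0$. So the only zero of $E$ there is the origin, where
$E=-ik^3/3+O(k^4)$. Multiplying out gives
\[
E(k)E(-k)=k^4(1-\hat c)=k^4+2e^{ik}E(-k)+2e^{-ik}E(k),
\]
and consequently
\[
\hat h(k)=-\frac{2e^{ik}}{E(k)}-\frac{2e^{-ik}}{E(-k)} .
\]

As a function on $\mathbb R^3$, $\hat h$ lies in $L^1+L^2$. Thus $h$ is given almost
everywhere by $(4\pi^2r)^{-1}\int_{-\infty}^\infty k\hat h(k)\sin(kr)\,dk$,
wherever that integral converges. The integrand is regular at zero, so we may
indent the path above the origin and then separate the two terms. For $0<r<1$,
Jordan's lemma closes the first in the upper half-plane, giving zero. It closes
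the second clockwise in the lower half-plane, around a simple pole at the origin
with residue $6ir$. The integral is $12\pi r$, and $h=3/\pi$.

For real $k$ we have $1-\hat c=|1-\alpha|^2$, so
\[
\Phi(1-\hat c)=2(\re\alpha)^2+2\re A,\qquad
A=-\log(1-\alpha)-\alpha-\alpha^2/2 .
\]
Here $\re\alpha=2(1-\cos k)/k^2$, which gives
$\int_{-\infty}^\infty2k^2(\re\alpha)^2dk=8\pi$. The function $k^2A$ is analytic
in the upper half-plane and continuous up to the real axis. At infinity it equals
$-8i/(3k)+O(k^{-2})$. Closing the contour shows that its symmetric integral along
the real axis is $-8\pi/3$. Hence
\[
\frac12\int_k\Phi(1-\hat c)=\frac1{8\pi^2}\Big(8\pi-\frac{16\pi}3\Big)=\frac1{3\pi}.
\]
Finally, $(1+\hat h)(1-\hat c)=1$ implies
$\Phi(1+\hat h)+\Phi(1-\hat c)=\hat h\hat c$. The integral of the right side is
$\int hc\,dx=3/\pi$, which gives the second formula.
\end{proof}

\section*{Hybrid Theories}

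The particle estimates apply to long waves, while the cloud $c$ has a sharp edge.
We bring the two together by blurring the edge. Fix a smooth, radial probability
density $b$ supported in the unit ball, with $0\le\hat b\le1$. The
self-convolution of a smaller bump will do. Set
\[
\ell=R^{10/11},\qquad R_\pm=R\pm(\ell+1).
\]
Subscripts on $b$, $c$ and $h$ denote scaling, as in $b_\ell(x)=\ell^{-3}b(x/\ell)$.
Because $k_c\ell=R^{1/110}$, the integral of $\hat b(k\ell)$ times any power of $k$
over $|k|>k_c$ is smaller than every power of $1/R$. We write such errors as
$O(R^{-\infty})$. We will also use the elementary fact that
\begin{equation}
\Phi(1+sy)\le\Phi(1+y)\qquad(0\le s\le1,\ y>-1). \label{e:mono}
\end{equation}

\subsection*{Building the cutoff}

To prove (b), take $z'=z$ and
\begin{equation}
u_R=v-v*c_{R_-}*b_\ell,\qquad \hat u_R=(1-G)\hat v,\qquad
G(k)=\hat c(kR_-)\hat b(k\ell).
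\end{equation}
This is the potential of a neutral, radial charge distribution of radius $R$, so
it vanishes for $r\ge R$. It is positive definite because $G\le1$. Both of its
terms lie between $0$ and $C/(1+r)$, so it is a model of range $R$. The potential
of $c_{R_-}$ has derivatives of size $O(R^{-2})$ in both $r$ and $R_-$. Therefore
$|u_R-u_*|\le C\ell/R^2$ for $r\ge1$, as claimed.

By Lemma~\ref{l:py}, $1-G\ge\min(1,k^2R^2)/C$, so $\hat u_R\ge1/(Ck_c^2)$ on $\K$.
Also $\int_k\hat u_R^2=\int u_R^2dx\le CR$. Lemma~\ref{l:rpa} applies to $w=u_R$.

The repaired kernel $u_R^\circ$ differs from $v$ only outside $\K$, where
$|G|\le1/2$. Along the line joining them, both structure factors in
Eq.~\ref{e:dF} lie between $0$ and $2/\hat v$. Since $F(v)=0$,
\begin{equation}
0\le F(u_R^\circ)\le\int_{\K^c}|G|=O(R^{-\infty}). \label{e:tail}
\end{equation}
Now let $L\to\infty$ in Eq.~\ref{e:rpa}. The mode $k=0$ contributes
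$O(L^{-3}\log L)$. The other modes form a Riemann sum whose only singularity is a
logarithm at the origin. Using Eqs.~\ref{e:mono} and~\ref{e:const},
\begin{equation}
\D(u_R,z)=\frac12\int_\K\Phi(1-G)+O(R^{-31/10})
\le\frac1{3\pi R_-^3}+O(R^{-31/10}).
\end{equation}
This proves (b).\qed

The same steps apply to the Gaussian truncation of local molecular field theory,
with $R=\sigma$ and $G=e^{-k^2\sigma^2/4}$. Summing
$\Phi(1-G)=\sum_{n\ge2}G^n/n$ gives its cost,
\begin{equation}
\D=\frac{\zeta(5/2)-1}{2\pi^{3/2}\sigma^3}+O(\sigma^{-31/10}).
\end{equation}

\subsection*{Ruling out the others}

Let $(u,z')$ be any model of range $R$. We know little about its short waves, and
$\hat u$ may even vanish on $\K$. So we leave the short waves alone and compare
$u$ with a kernel whose long waves are nearly optimal. Define
\begin{equation}
\lambda(k)=\hat h(kR_+)\,\hat b(k\ell)\,\hat\gamma(k),\qquad
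y_1=\frac1{1+\lambda},\qquad y=\frac{\hat u}{\hat v}.
\end{equation}
Let $w_1$ be the kernel with coefficients $y_1\hat v$ on $\K$ and $\hat u$
elsewhere. At $k=0$ we use the finite limit of $y_1\hat v$ as $k\to0$.

The number $y_1$ lies between $1$ and $1-\hat c(kR_+)$. For $|k|\le1/R$ we also
have $\lambda\ge1/(Ck^2R^2)$. On $\K$, then,
\[
\frac1{Ck_c^2}\le\hat w_1\le C\min(R^2,k^{-2}),\qquad\text{and so}\qquad
\int_\K\hat w_1^2\le CR .
\]
Eq.~\ref{e:class} gives $\int_k\hat u^2\le CR$ as well, so $w_1$ is bounded by
Eq.~\ref{e:band}. Both $w_1$ and $w_2=(u+w_1)/2$ meet the conditions of
Lemma~\ref{l:rpa}, and both have the same repaired kernel, $u^\circ$. Convexity
gives $F(u)\ge2F(w_2)-F(w_1)$. Since $F(u^\circ)\ge0$, letting $L\to\infty$ as
before yields
\[
\D(u,z')\ge\frac12\int_\K\Big[2\Phi\Big(\frac{y+y_1}2\Big)-\Phi(y_1)\Big]-CR^{-31/10}.
\]
For every $s>0$ we have $\Phi(s)=\Phi(s/y_1)-\lambda s+\log(1+\lambda)$. Applying
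this to both terms,
\begin{equation}
\D(u,z')\ge\frac12\int_\K\big[\log(1+\lambda)-\lambda y\big]
+\int_\K\Phi\Big(\frac{1+y/y_1}2\Big)-CR^{-31/10}. \label{e:low}
\end{equation}

The first integral may be extended to all $k$ at a cost of $O(R^{-\infty})$.
Indeed, $\hat h(kR_+)$ is bounded outside $\K$, $\hat u\le CR^2$, and the factor
$\hat\gamma$ cancels in
$\lambda y=k^2\hat h(kR_+)\hat b(k\ell)\hat u(k)/(4\pi\ell_B)$. The unknown
potential now drops out:
\begin{equation}
\int_k\lambda y=-\frac1{4\pi\ell_B}\int u\,\nabla^2(h_{R_+}*b_\ell)\,dx=0 .
\end{equation}
This holds because $h_{R_+}*b_\ell$ is constant for $|x|<R+1$, and $u$ vanishes for
$|x|\ge R$.

The constancy of $h$ also gives
$\int_k\lambda=(h_{R_+}*b_\ell*\gamma)(0)=3/(\pi R_+^3)$. By Eqs.~\ref{e:mono}
and~\ref{e:const},
\[
\int_k\log(1+\lambda)=\int_k\lambda-\int_k\Phi(1+\lambda)
\ge\frac1{R_+^3}\Big(\frac3\pi-\int_k\Phi(1+\hat h)\Big)=\frac2{3\pi R_+^3}.
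\]
Eq.~\ref{e:low} becomes
\begin{equation}
\D(u,z')\ge\frac1{3\pi R_+^3}+\int_\K\Phi\Big(\frac{1+y/y_1}2\Big)-CR^{-31/10}.
\label{e:final}
\end{equation}
The middle term is non-negative, which proves (a).

If $R^3\D\to1/(3\pi)$, then $R^3$ times that middle term tends to zero. In the
variable $p=kR$, the set $\K$ grows to fill space. For $s\ge0$,
$\Phi((1+s)/2)\ge\min(|s-1|,|s-1|^2)/C$. Hence $y/y_1\to1$ in $L^1$ on bounded sets
of $p$. Since $0\le y_1\le2$ and $y_1(p/R)\to1-\hat c(p)$ for $p\ne0$, part (c)
follows.\qed

\section*{The Future: What the Field Must Supply}

We can now put numbers into the Bayesian picture of Ref.~\citenum{rogers}. Let $A$
be the full list of ionic positions and charges. Let $B$ be the long-range
measurement that reports $\hat\rho(k)$ for $k\in\K$. For two ensembles $P$ and $Q$,
Bayes' theorem splits the relative entropy $D$ into two parts,
\begin{equation}
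D(P\|Q)=D\big(P(B)\,\|\,Q(B)\big)
+\big\langle D\big(P(A|B)\,\|\,Q(A|B)\big)\big\rangle_P . \label{e:bayes}
\end{equation}
Take $Q=P_{u_R,z}$. The energies of $u_R$ and $u_R^\circ$ differ by a function of
$B$ alone, so the two ensembles have the same conditional law given $B$. Applying
Eq.~\ref{e:bayes} to $u_R^\circ$ bounds the conditional term by $VF(u_R^\circ)$.
Eq.~\ref{e:tail} and the theorem then give, for large $L$,
\begin{equation}
\frac1V\big\langle D\big(P(A|B)\,\|\,Q(A|B)\big)\big\rangle_P=O(R^{-\infty}),\qquad
\frac1VD\big(P(B)\,\|\,Q(B)\big)=\frac{1+O(R^{-1/11})}{3\pi R^3}.
\end{equation}
The short-range model is nearly perfect at inferring atoms from waves. What it
gets wrong is the probability of the waves themselves. Multiplying its weight by
the Gaussian density functional
$\exp(-\frac12\int_\K(\hat v-\hat u_R)|\hat\rho|^2)$ removes that error. By part~(a),
no refitting of the pair potential within Eq.~\ref{e:class} can do the same.

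Several questions are left open. The theorem is asymptotic, and its constant $C$
may be very large at strong coupling. It does not say at what cutoff the limiting
law becomes accurate for a real salt. Relative entropy also scores the whole
ensemble, so a different shape may be better for one chosen observable. Dense
hard-core fluids, asymmetric ions and explicit solvent lie outside the proof,
because Eq.~\ref{e:dom} relies on a positive weight for the field. Some
restriction of this kind is to be expected, since asymmetric models can violate
the Stillinger--Lovett condition at a critical point.\cite{aqua}

Finally, we have compared only potentials of the form $q_iq_ju(x_i-x_j)$.
Many-body models with a finite cutoff, including machine-learned ones, have more
freedom. Because the long waves behave as Gaussian variables in
Eq.~\ref{e:rpa}, we conjecture that interactions among any number of ions within a
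diameter $R$ still leave the same loss of $4/9$ of a nat per cutoff sphere.

\begin{thebibliography}{99}\small
\bibitem{ewald} P. P. Ewald, Ann. Phys. (Leipzig) \textbf{64}, 253 (1921).
\bibitem{bohm} D. Bohm and D. Pines, Phys. Rev. \textbf{92}, 609 (1953).
\bibitem{barker} J. A. Barker and R. O. Watts, Mol. Phys. \textbf{26}, 789 (1973).
\bibitem{wolf} D. Wolf, P. Keblinski, S. R. Phillpot and J. Eggebrecht,
J. Chem. Phys. \textbf{110}, 8254 (1999).
\bibitem{fennell} C. J. Fennell and J. D. Gezelter, J. Chem. Phys. \textbf{124}, 234104 (2006).
\bibitem{chen} Y.-G. Chen, C. Kaur and J. D. Weeks, J. Phys. Chem. B \textbf{108}, 19874 (2004).
\bibitem{izvekov} S. Izvekov, J. M. J. Swanson and G. A. Voth,
J. Phys. Chem. B \textbf{112}, 4711 (2008).
\bibitem{stenqvist} B. Stenqvist, V. Aspelin and M. Lund, Generalized moment correction
for long-ranged electrostatics, arXiv:1904.10335.
\bibitem{muser} M. H. M\"user, Mol. Simul. \textbf{48}, 1393 (2022).
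\bibitem{tan} C. W. Tan, W. C. Witt and B. Kozinsky, Real-space electrostatic sums
through truncation error analysis, arXiv:2611.23510.
\bibitem{rodgers} J. M. Rodgers and J. D. Weeks, Accurate thermodynamics for short-ranged
truncations of Coulomb interactions in site-site molecular models, arXiv:0911.2793.
\bibitem{sl} F. H. Stillinger and R. Lovett, J. Chem. Phys. \textbf{49}, 1991 (1968).
\bibitem{rogers} D. M. Rogers, Range separation: the divide between local structures and
field theories, arXiv:1902.03289.
\bibitem{shell} M. S. Shell, J. Chem. Phys. \textbf{129}, 144108 (2008).
\bibitem{frohlich} J. Fr\"ohlich and Y. M. Park, Commun. Math. Phys. \textbf{59}, 235 (1978).
\bibitem{kennedy} T. Kennedy, Commun. Math. Phys. \textbf{92}, 269 (1983).
\bibitem{brydges} D. C. Brydges and Ph. A. Martin, J. Stat. Phys. \textbf{96}, 1163 (1999).
\bibitem{penrose} O. Penrose, J. Math. Phys. \textbf{4}, 1312 (1963).
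\bibitem{ueltschi} D. Ueltschi, Mosc. Math. J. \textbf{4}, 511 (2004), Theorem 1.
\bibitem{mermin} N. D. Mermin, Phys. Rev. \textbf{171}, 272 (1968).
\bibitem{stoyan} D. Stoyan and P. Grabarnik, Math. Nachr. \textbf{151}, 95 (1991).
\bibitem{dereudre} D. Dereudre and D. Flimmel, Non-hyperuniformity of Gibbs point processes
with short-range interactions, J. Appl. Probab. \textbf{61} (2024).
\bibitem{dempster} A. P. Dempster, Biometrics \textbf{28}, 157 (1972).
\bibitem{andersen} H. C. Andersen and D. Chandler, J. Chem. Phys. \textbf{57}, 1918 (1972).
\bibitem{wertheim} M. S. Wertheim, Phys. Rev. Lett. \textbf{10}, 321 (1963).
\bibitem{thiele} E. Thiele, J. Chem. Phys. \textbf{39}, 474 (1963).
\bibitem{baxter} R. J. Baxter, Aust. J. Phys. \textbf{21}, 563 (1968).
\bibitem{aqua} J.-N. Aqua and M. E. Fisher, Phys. Rev. Lett. \textbf{92}, 135702 (2004).
\end{thebibliography}

\end{document}
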